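# A formula for the hyperkähler potential of every nilpotent orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobak and Swann computed the hyperkähler potential $\rho$ on the orbits of matrices with $X^2=0$ in the classical Lie algebras. We remove both restrictions. On the whole nilpotent cone of any complex semisimple Lie algebra, $\rho=\lim P_k^{1/2k}=\sup P_k^{1/2k}$, where the $P_k$ are explicit polynomials built from Casimir operators. For spherical orbits we evaluate the limit: $\rho(X)$ is an explicit linear function of the spectrum of $X+X^*$. No such formula holds on any other orbit of a simple Lie algebra.

## 1. Introduction

### Known results

Every nilpotent orbit $\mathcal O$ of a complex semisimple Lie algebra carries Kronheimer's hyperkähler metric [Kr], and this metric has a hyperkähler potential $\rho$ [Sw, Br]. The main theorem of Kobak and Swann [KS1, Theorem 3.1] states that, in a classical Lie algebra,
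$$\rho(X)=2\operatorname{Tr}\sqrt{X^*X}\qquad\text{if }X^2=0. \tag{1.1}$$
They also reduce the orbits $(3,2^{2m},1^l)$ of $\mathfrak{so}_n$ to this case.

The potential is also known for:

- orbits of cohomogeneity one and two [KS2, KS3];
- orbits of cohomogeneity three, by Villumsen [Vi];
- limits of semisimple orbits of symmetric type [BG];
- the regular orbit of $\mathfrak{sl}_3$ [KS4].

Spectral curve methods have been applied to regular semisimple orbits of $\mathfrak{sl}_n$; see [Bi]. The recent work [XZ, Od] on symplectic singularities concerns stability and the existence of hyperkähler cone metrics. I know of no previous formula for $\rho$ on a general nilpotent orbit that does not first require solving Nahm's equations or a nonlinear moment map equation.

### Notation

Let $\mathfrak g$ be complex semisimple, $G$ its adjoint group and $\mathcal N$ its nilpotent cone. Let $K\subset G$ be a maximal compact subgroup and put $\mathfrak p=i\operatorname{Lie}K$. Let $X\mapsto X^*$ be the conjugate-linear involution fixing $\mathfrak p$.

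Fix an invariant symmetric form $(\,,)$ that is positive definite on $\mathfrak p$, and put $\langle X,Y\rangle=(X,Y^*)$. For matrices one can take $(X,Y)=\operatorname{Tr}XY$. The scale of $\rho$ is fixed in §2 and agrees with (1.1). We set $\rho(0)=0$.

Choose a maximal abelian subspace $\mathfrak t\subset\mathfrak p$ and a Weyl chamber, and identify weights with elements of $\mathfrak t$. For $Y\in\mathfrak p$, let $Y_+$ be its dominant $K$-conjugate.

Let $(\xi_a)$ be an orthonormal basis of $\mathfrak p$. The Casimir element $\Omega=\sum\xi_a^2$ acts on the irreducible module $V_\lambda$ by
$$c(\lambda)=(\lambda,\lambda+2\delta)\ge|\lambda|^2,$$
where $\delta$ is half the sum of the positive roots.

On $\mathfrak g^{\otimes k}$, let $\Omega_j$ be the Casimir operator of the diagonal action on the first $j$ factors. The operators $\Omega_1,\dots,\Omega_k$ commute and are positive semidefinite. Homogeneous invariant polynomials of positive degree vanish on $\mathcal N$, so for $X\in\mathcal N$ the tensor $X^{\otimes k}$ is orthogonal to every $\ker\Omega_j$. We may therefore define $P_0=1$ and
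$$P_k(X)=8^k\,(k!)^2\,\big\langle(\Omega_1\Omega_2\cdots\Omega_k)^{-1}X^{\otimes k},\,X^{\otimes k}\big\rangle , \tag{1.2}$$
with inverses taken on the orthogonal complement of the kernel. This is a polynomial in $X$ and $X^*$, positive on $\mathcal N\setminus\{0\}$. Its definition does not depend on the orbit.

### New results

**Theorem A.** *For every nilpotent element $X$ of every complex semisimple Lie algebra,*
$$\rho(X)=\lim_{k\to\infty}P_k(X)^{1/2k}=\sup_{k\ge1}P_k(X)^{1/2k}.$$
*More precisely:*

1. *There is $N=N(\mathfrak g)$, and for each $X$ a constant $c_X>0$, such that for all $k\ge1$*
$$c_X\,k^{-N}\rho(X)^{2k}\le P_k(X)\le\rho(X)^{2k}.$$
2. *The potentials of the different orbits form a continuous function on $\mathcal N$, and the convergence is uniform on compact subsets of $\mathcal N$.*

The error at each point is thus $O(k^{-1}\log k)$.

For example, suppose $\mathfrak g$ is simple with highest root $\theta$ and $X$ lies in the minimal orbit. Then $\Omega_jX^{\otimes k}=c(j\theta)X^{\otimes k}$, so $\rho^2=8|X|^2/|\theta|^2$. This agrees with [KS1, (4.1)].

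In general Theorem A gives a limit, not a finite expression. For spherical orbits the limit can be evaluated. For $\mathcal O\ne0$, choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\mathcal O$ and $h\in\mathfrak t$ dominant. Let $\mathfrak g(j)$ be the $j$-eigenspace of $\operatorname{ad}h$. The *height* of $\mathcal O$ is the largest $j$ with $\mathfrak g(j)\neq0$. By Panyushev [Pa], $\mathcal O$ is spherical exactly when its height is at most 3.

For simple $\mathfrak g$, the orbits of height 3 are listed below [Pa], in Bourbaki numbering. The last column defines an element $h_0\in\mathfrak t$. In height 2 we put $h_0=0$.

| $\mathfrak g$ | $\mathcal O$ | $h$ | $\dim\mathfrak g(2)$ | $\dim\mathfrak g(3)$ | $h_0$ |
|---|---|---|---|---|---|
| $\mathfrak{so}_n$ | $(3,2^{2m},1^l)$, $m\ge1$ | $(2,1^{2m},0,\dots,0)$ | $\binom{2m}2+l+1$ | $2m$ | $\alpha_2^\vee+\alpha_4^\vee+\dots+\alpha_{2m}^\vee$ |
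| $G_2$ | $\tilde A_1$ | $\varpi_1^\vee$ | 1 | 2 | $\alpha_2^\vee$ |
| $F_4$ | $A_1+\tilde A_1$ | $\varpi_2^\vee$ | 6 | 2 | $\alpha_1^\vee$ |
| $E_6$ | $3A_1$ | $\varpi_4^\vee$ | 9 | 2 | $\alpha_2^\vee$ |
| $E_7$ | $(3A_1)'$ | $\varpi_3^\vee$ | 15 | 2 | $\alpha_1^\vee$ |
| $E_7$ | $4A_1$ | $\varpi_2^\vee+\varpi_7^\vee$ | 16 | 6 | $\alpha_1^\vee+\alpha_4^\vee+\alpha_6^\vee$ |
| $E_8$ | $3A_1$ | $\varpi_7^\vee$ | 27 | 2 | $\alpha_8^\vee$ |
| $E_8$ | $4A_1$ | $\varpi_2^\vee$ | 28 | 8 | $\alpha_1^\vee+\alpha_4^\vee+\alpha_6^\vee+\alpha_8^\vee$ |

**Theorem B.** *Let $\mathfrak g$ be simple and $\mathcal O\neq0$ a nilpotent orbit.*

1. *If $\mathcal O$ is spherical, then for all $X\in\mathcal O$*
$$\rho(X)=\big(h-h_0,\ (X+X^*)_+\big).$$
2. *If $\mathcal O$ is not spherical, there are $X_1,X_2\in\overline{\mathcal O}$ with $(X_1+X_1^*)_+=(X_2+X_2^*)_+$ and $\rho(X_1)\ne\rho(X_2)$. Hence $\rho|_{\mathcal O}$ is not of the form $F((X+X^*)_+)$ with $F$ continuous on $\mathfrak t$.*

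When $X^2=0$, the nonzero eigenvalues of $X+X^*$ are plus and minus the nonzero singular values of $X$, and part 1 is (1.1). For the orbit $(3,2^{2m},1^l)$, with the trace form, it reads
$$\rho=4(\lambda_1+\lambda_3+\dots+\lambda_{2m+1}),$$
where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $X+X^*$.

The last six orbits in the table have cohomogeneity at least four and are not covered by the results listed above. For instance, on the 128-dimensional orbit $4A_1$ of $E_8$, writing $(X+X^*)_+=\sum a_i\varpi_i$ gives
$$\rho=2(2a_1+4a_2+5a_3+7a_4+6a_5+4a_6+3a_7+a_8).$$

### Method

The $P_k$ satisfy a linear recursion that quantises the equation $|\nabla\rho|^2=2|X|^2$. The main step is to show that the Bergman kernels of the weight $e^{-\rho}$ are almost subsolutions of this recursion, for an ordering that the recursion preserves.

Approximating a potential by Bergman kernels goes back to Tian [Ti]. The recursion is analogous to the one for Toda eigenfunctions [FFJMM]. The action functional in §2 is a version of Donaldson's [Do], and the concentration of highest weights in §6 is in the spirit of Keyl and Werner [KW].

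## 2. The potential and its gradient flow

Fix a nilpotent orbit $\mathcal O\ne0$ of complex dimension $d$, and write $gX$ for the adjoint action. Unless stated otherwise, $C$ and $N$ are constants depending only on $\mathcal O$, which may change from line to line. There are finitely many orbits, so they can be chosen uniformly.

Let $F$ be a smooth $K$-invariant function on $\mathcal O$, and let $\eta\in\mathfrak p$. Write $\partial_\eta F(X)$ and $\partial^2_\eta F(X)$ for the first two derivatives of $s\mapsto F(e^{s\eta/2}X)$ at $0$. Put
$$\nabla F=\sum_a(\partial_{\xi_a}F)\,\xi_a\in\mathfrak p,\qquad \Delta F=\sum_a\partial_{\xi_a}^2F .$$
These operators are defined by the group action, not by the hyperkähler metric.

We use the following standard properties of Kronheimer's structure [Kr, Sw]; see also [Br] and [KS1, §2.3].

**(H1)** The function $\rho$ is smooth, positive, $K$-invariant and strictly plurisubharmonic on $\mathcal O$. It satisfies $\rho(sX)=|s|\rho(X)$ for $s\in\mathbb C^*$.

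**(H2)** The metric $i\partial\bar\partial\rho$ is hyperkähler. Its holomorphic symplectic form is a constant multiple of the Kirillov–Kostant–Souriau form $\omega_c$.

**(H3)** The group $SO(3)$ acts on $\mathcal O$, preserves $\rho$, and rotates the triple of moment maps for $K$,
$$(T_1,T_2,T_3)=\big(X+X^*,\ i(X^*-X),\ \nabla\rho(X)\big),$$
by its standard representation.

In (H3), the first two maps come from the complex moment map $X$. The third is a constant multiple of $\nabla\rho$, because $\rho$ is an invariant Kähler potential and $K$ is semisimple. We scale $\rho$ so that this constant is $1$; its sign is immaterial.

Since $(X,X)=0$, we have $|T_1|^2=|T_2|^2=2|X|^2$ everywhere on $\mathcal O$. Applying the rotation that permutes the $T_i$ cyclically gives $|T_2|=|T_3|$. Thus
$$|\nabla\rho|^2=2|X|^2. \tag{2.1}$$

Consider a curve in $\mathcal O$ with $\dot X=-\frac12[\xi,X]$, where $\xi(t)\in\mathfrak g$. By $K$-invariance, $\frac d{dt}\rho(X)=-\big(\nabla\rho,\frac12(\xi+\xi^*)\big)$. So (2.1) gives
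$$\rho(X(0))-\rho(X(T))\le\int_0^T\Big(|X|^2+\tfrac12|\xi|^2\Big)\,dt . \tag{2.2}$$
Equality holds along the *flow* $\dot X=-\frac12[\nabla\rho(X),X]$.

**Lemma 1.**

(a) *$|X|\le C\rho(X)$.*

(b) *The flow exists in $\mathcal O$ for all $t\ge0$, and $\liminf_{t\to\infty}|X(t)|=0$.*

(c) *$0\le\partial_\eta^2\rho(X)\le C|X|$ for every unit vector $\eta\in\mathfrak p$.*

*Proof.* A flow line starting at $X$ has the form $g(t)X$ with $\dot gg^{-1}=-\frac12\nabla\rho(X(t))$. Suppose $|X(t)|$ is bounded on a finite interval. By (2.1), $g(t)$ then stays in a compact subset of $G$, so the solution continues in $\mathcal O$.

Also $|\dot X|\le C|X|^2$. Hence, for a fixed small $\varepsilon>0$, the flow exists up to time $T=\varepsilon/|X|$ and satisfies $\frac12|X|\le|X(t)|\le2|X|$ on $[0,T]$. Since $\rho>0$,
$$\rho(X)\ge\int_0^T2|X(t)|^2\,dt\ge\tfrac12\varepsilon|X|.$$
This proves (a).

Since $\rho$ decreases along the flow, (a) bounds $|X(t)|$, so the flow exists for all $t\geq 0$. Moreover $\int_0^\infty2|X(t)|^2dt\le\rho(X)$. This proves (b).

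The function $z\mapsto\rho(e^{z\eta/2}X)$ is subharmonic and depends only on $\operatorname{Re}z$. This gives the lower bound in (c).

For the upper bound, keep $T=\varepsilon/|X|$. Put $\chi(t)=1-t/T$ and $X_s(t)=e^{s\chi(t)\eta/2}X(t)$. Then $\dot X_s=-\frac12[\xi_s,X_s]$, where
$$\xi_s(t)=e^{s\chi(t)\eta/2}\,\nabla\rho(X(t))+s\eta/T .$$
By (2.2),
$$\rho(e^{s\eta/2}X)\le\rho(X(T))+\int_0^T\Big(|X_s|^2+\tfrac12|\xi_s|^2\Big)\,dt,$$
with equality at $s=0$. Comparing second derivatives at $s=0$ gives $\partial_\eta^2\rho\le CT(|X|+1/T)^2\le C|X|$. ∎

Let $x_a(X)=(X,\xi_a)$, so that $\sum|x_a|^2=|X|^2$. Up to a constant, $\partial^2_{\xi_a}\rho$ is the squared length of the vector field $[\xi_a,X]$ in the metric $i\partial\bar\partial\rho$. Contracting this field with $\omega_c$ gives $\pm dx_a$. By (H2), this contraction is a constant multiple of an isometry. So Lemma 1(c) gives
$$|dx_a|^2\le C|X|. \tag{2.3}$$
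Here and below, forms are measured in the metric $i\partial\bar\partial\rho$.

## 3. The recursion and the upper bound

Let $A_k$ be the space of holomorphic functions on $\mathcal O$ that are homogeneous of degree $k$. The boundary of $\mathcal O$ has codimension at least two. These functions therefore extend to sections of the $k$-th power of the hyperplane bundle on the normalisation of $\mathbb P(\overline{\mathcal O})$. So $A_k$ is a finite-dimensional $G$-module, and each $f\in A_k$ satisfies $|f|\le C_f|X|^k$.

Let $\mathcal C_k$ be the convex cone of functions $\|v(X)\|^2$ on $\mathcal O$. Here $v$ is a $G$-equivariant holomorphic map, homogeneous of degree $k$, into a finite-dimensional $G$-module with a $K$-invariant Hermitian norm.

Write $F\preceq F'$ if $F'-F\in\mathcal C_k$. This implies $F\le F'$ pointwise. Taking tensor products shows that $\mathcal C_k\mathcal C_l\subset\mathcal C_{k+l}$.

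For such a map $v$ we have $\|v(e^{s\eta/2}X)\|^2=\langle e^{s\eta}v(X),v(X)\rangle$. Writing $v=\sum v_\lambda$ for the isotypic decomposition, we obtain
$$\partial_\eta\|v\|^2=\langle\eta v,v\rangle,\qquad \Delta\|v\|^2=\sum_a\|\xi_av\|^2=\sum_\lambda c(\lambda)\|v_\lambda\|^2. \tag{3.1}$$
If $v_\lambda\not\equiv0$, then $v_\lambda(e)$ is a nonzero eigenvector of $h$ with eigenvalue $2k$. Hence
$$|\lambda|\ge2k/|h|,\qquad c(\lambda)\ge4k^2/|h|^2. \tag{3.2}$$
Each $\|v_\lambda\|^2$ is an eigenfunction of $\Delta$. So for $k\ge1$, *the operator $\Delta$ is invertible on the span of $\mathcal C_k$, and $\Delta^{-1}$ preserves $\preceq$.*

We have $P_k=\|v_k\|^2\in\mathcal C_k$, where
$$v_k(X)=8^{k/2}\,k!\,(\Omega_1\cdots\Omega_k)^{-1/2}X^{\otimes k}.$$
Since $\Omega_k^{1/2}v_k=\sqrt8\,k\;v_{k-1}\otimes X$, equation (3.1) gives the recursion
$$\Delta P_k=8k^2|X|^2P_{k-1}. \tag{3.3}$$

**Proposition 2.** *$P_k\le\rho^{2k}$.*

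*Proof.* Put $u_k=P_k^{1/2}$, and assume inductively that $u_{k-1}\le\rho^{k-1}$. By (3.1) and Cauchy–Schwarz, $|\nabla P_k|^2\le P_k\,\Delta P_k$. Together with (3.3) and (2.1), this gives
$$|\nabla u_k|\le k\,u_{k-1}|\nabla\rho|\le k\rho^{k-1}|\nabla\rho| .$$
Along the flow,
$$\tfrac d{dt}(\rho^k-u_k)=-k\rho^{k-1}|\nabla\rho|^2+(\nabla u_k,\nabla\rho)\le0.$$
Thus $(\rho^k-u_k)(X)\ge-u_k(X(t))$ for all $t\ge0$. By Lemma 1(b), the right side tends to $0$ along a sequence of times. ∎

## 4. The lower bound

Let $\nu$ be the $G$-invariant measure defined by the holomorphic volume form $\omega_c^{d/2}$. It satisfies $\nu(sE)=|s|^d\nu(E)$, and it is finite on bounded subsets of $\mathfrak g$ by the Deligne–Ranga Rao theorem [Ra].

For $F\geq 0$ homogeneous of degree $0$, put $I(F)=d\int_{\rho\le1}F\,d\nu$. Then $I(1)<\infty$ by Lemma 1(a). Polar coordinates give
$$\int F\rho^{\,b}e^{-\rho}\,d\nu=\Gamma(b+d)\,I(F)\qquad(b>-d). \tag{4.1}$$

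We use the Hörmander–Demailly theorem [De] in the following form.

**($L^2$)** *Let $\varphi$ be plurisubharmonic on $\mathcal O$, and let $\beta$ be a $\bar\partial$-closed $(0,1)$-form. There is $w$ with $\bar\partial w=\beta$ and*
$$\int|w|^2e^{-\rho-\varphi}d\nu\le C\int|\beta|^2e^{-\rho-\varphi}d\nu ,$$
*provided the right side is finite.*

This is Demailly's estimate for the $(d,1)$-form $\beta\wedge\omega_c^{d/2}$. It does not require $i\partial\bar\partial\rho$ to be complete. It requires only that $\mathcal O$ carry some complete Kähler metric, as every smooth quasi-projective variety does.

Give $A_k$ the $K$-invariant norm $\|f\|^2=\int|f|^2e^{-\rho}d\nu$, and let $(f_i)$ be an orthonormal basis. For an operator $T$ on $A_k$, put $B[T]=\sum_i(Tf_i)\overline{f_i}$.

If $T\ge0$ commutes with $K$, then $B[T]\in\mathcal C_k$. Indeed, it is the squared norm of the evaluation map $\mathcal O\to A_k^*$ composed with the transpose of $T^{1/2}$.

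The Bergman kernel is $B_k=B[\mathrm{Id}]$. It satisfies $|f(X)|^2\le\|f\|^2B_k(X)$ for $f\in A_k$.

**Lemma 3.** *There is $k_0$ such that, for all $k>k_0$,*
$$\Delta B_k\preceq2(1+C/k)\,|X|^2B_{k-1}.$$

*Proof.* Let $M_a:A_{k-1}\to A_k$ be multiplication by $x_a$. Then
$$\Delta B_k=B[\Omega],\qquad |X|^2B_{k-1}=B\Big[\sum_aM_aM_a^*\Big].$$
Both operators commute with $K$. So it suffices to prove, for $f\in A_k$ with $\|f\|=1$, that
$$\langle\Omega f,f\rangle\le2(1+C/k)\sum_a\|M_a^*f\|^2. \tag{4.2}$$

Put $Q=\int|X|^2|f|^2e^{-\rho}d\nu$. By invariance of $\nu$,
$$\langle e^{s\eta}f,f\rangle=\|e^{s\eta/2}f\|^2=\int|f(X)|^2\exp\big(-\rho(e^{s\eta/2}X)\big)\,d\nu .$$
Equation (2.1) and Lemma 1(a),(c) justify differentiating twice under the integral. Summing over $\eta=\xi_a$ gives
$$\langle\Omega f,f\rangle=\int|f|^2\big(|\nabla\rho|^2-\Delta\rho\big)e^{-\rho}d\nu\le2Q. \tag{4.3}$$
Applying (3.2) to the evaluation map shows that $\Omega\ge4k^2/|h|^2$ on $A_k$. Hence $Q\ge2k^2/|h|^2$.

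Next, $M_a^*f$ is the orthogonal projection of $\bar x_af$ to $A_{k-1}$. Apply ($L^2$) with $\varphi=0$ and $\beta=\bar\partial(\bar x_af)=f\,d\bar x_a$. Replace the solution $w$ by its Fourier component of weight $k-1$ for the action $X\mapsto e^{it}X$. This component solves the same equation and has no larger norm. Now $\bar x_af-w\in A_{k-1}$, so by (2.3) and Cauchy–Schwarz,
$$\|\bar x_af\|^2-\|M_a^*f\|^2\le\|w\|^2\le C\int|X||f|^2e^{-\rho}d\nu\le C\sqrt Q .$$
Summing over $a$ gives
$$\sum_a\|M_a^*f\|^2\ge Q-C\sqrt Q\ge(1-C/k)\,Q .$$
With (4.3), this proves (4.2) for large $k$. ∎

Fix this $k_0$. The next lemma lets us start the comparison in degree $k_0$, without assuming that $\overline{\mathcal O}$ is normal.

**Lemma 4.** *For $k\ge1$ and $F\in\mathcal C_k$,*
$$\Delta^{-1}(B_{k_0}F)\preceq(1+C/k)\,B_{k_0}\,\Delta^{-1}F .$$

*Proof.* By linearity we may assume $F=\|v\|^2$ with $v$ isotypic of highest weight $\lambda$. Write $B_{k_0}=\|u\|^2$, where $u$ is the evaluation map into $A_{k_0}^*$.

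Suppose $(u\otimes v)_\mu\not\equiv0$. Then $\mu-\lambda$ is a weight of the fixed module $A_{k_0}^*$, so $|\mu-\lambda|\le C$. Also $|\mu|\ge2k/|h|$ by (3.2). Hence
$$c(\lambda)\le c(\mu)+C(1+|\mu|)\le(1+C/k)\,c(\mu).$$
Therefore
$$\Delta^{-1}(B_{k_0}F)=\sum_\mu\frac{\|(u\otimes v)_\mu\|^2}{c(\mu)}\preceq\frac{1+C/k}{c(\lambda)}\,B_{k_0}F .$$
Since $\Delta^{-1}F=F/c(\lambda)$, this is the claim. ∎

**Proposition 5.** *For all $k\ge1$, $f\in A_k$ and $X\in\mathcal O$,*
$$|f(X)|^2\le Ck^N\,P_k(X)\;I\big(|f|^2/\rho^{2k}\big).$$

*Proof.* Put $p_k=P_k/(4^k(k!)^2)$. Then $p_0=1$, and $p_k=\Delta^{-1}(2|X|^2p_{k-1})$ by (3.3).

Suppose $B_{k_0+k-1}\preceq a_{k-1}B_{k_0}p_{k-1}$. For $k=1$ this holds with $a_0=1$. Since $\Delta^{-1}$ preserves $\preceq$, Lemmas 3 and 4 give
$$B_{k_0+k}\preceq(1+C/k)\,a_{k-1}\,\Delta^{-1}\big(B_{k_0}\cdot2|X|^2p_{k-1}\big)\preceq(1+C/k)^2a_{k-1}\,B_{k_0}p_k .$$
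So we may take $a_k=\prod_{j\le k}(1+C/j)^2\le Ck^N$.

Using $B_{k_0}\le C|X|^{2k_0}$ and $(2k)!\le4^k(k!)^2$, we obtain
$$B_{k_0+k}\le Ck^N\,|X|^{2k_0}P_k/(2k)! .$$

Now $|X|^{2k_0}|f|^2$ is a sum of squared moduli of elements of $A_{k_0+k}$. By Lemma 1(a) and (4.1),
$$|X|^{2k_0}|f(X)|^2\le B_{k_0+k}(X)\cdot C\,\Gamma(2k+2k_0+d)\,I\big(|f|^2/\rho^{2k}\big).$$
The ratio $\Gamma(2k+2k_0+d)/(2k)!$ is a polynomial in $k$, and the result follows. ∎

It remains to produce functions that are large at a given point. This is the usual peak section argument.

**Lemma 6.** *Let $X_0\in\mathcal O$. There is a constant $C_0$, depending on $X_0$, such that for all large $k$ some $f\in A_k$ satisfies*
$$|f(X_0)|=\rho(X_0)^k,\qquad I\big(|f|^2/\rho^{2k}\big)\le C_0 .$$

*Proof.* Constants in this proof may depend on $X_0$, but not on $k$.

Trivialise $\mathcal O\to\mathbb P(\mathcal O)$ near $[X_0]$. Use a fibre coordinate $s\in\mathbb C^*$ and base coordinates $z$ centred at $[X_0]$, so that $\rho=|s|e^{\phi(z)}$. After multiplying $s$ by the exponential of a holomorphic polynomial in $z$, we may assume
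$$\phi(z)=\sum\phi_{i\bar j}z_i\bar z_j+O(|z|^3).$$
The matrix $(\phi_{i\bar j})$ is positive definite by (H1). So $|s|\le\rho$ for small $z$, with equality at $z=0$. Let $\chi(z)$ be a cutoff supported in this neighbourhood, with $0\le\chi\le1$ and $\chi=1$ near $0$.

Let $r(X)$ be the Euclidean distance from $X$ to the line $\mathbb CX_0$. Apply ($L^2$) with the plurisubharmonic weight $\varphi=2d\log r$ and with $\beta=s^k\bar\partial\chi$. On the support of $\beta$, homogeneity and compactness give $r\ge\rho/C$ and $|\bar\partial\chi|^2\le C/\rho$. So, by (4.1), there is $w$ with $\bar\partial w=\beta$ and
$$\int|w|^2r^{-2d}e^{-\rho}d\nu\le C\,\Gamma(2k-d-1).$$

Replace $w$ by its Fourier component of weight $k$. Then $f=\chi s^k-w$ lies in $A_k$, so $w$ is smooth and homogeneous of degree $k$. Since $r^{-2d}$ is not integrable near $X_0$, we have $w(X_0)=0$. Hence $|f(X_0)|=\rho(X_0)^k$.

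Finally $r\le|X|\le C\rho$, so (4.1) gives
$$\Gamma(2k-d)\,I\big(|w|^2/\rho^{2k}\big)\le C\,\Gamma(2k-d-1).$$
Together with $|\chi s^k|\le\rho^k$, this bounds $I(|f|^2/\rho^{2k})$ independently of $k$. ∎

## 5. Proof of Theorem A

The upper bound in part 1 is Proposition 2. Proposition 5 and Lemma 6 give the lower bound for large $k$. Since $P_k(X)>0$ for $X\ne0$, we can decrease $c_X$ to cover all $k$. The formulas for the limit and the supremum follow.

Before proving part 2, we record two consequences.

**Corollary 7.** *On $\mathcal O$,*
$$\frac{\nabla\rho}{\rho}=\lim_{k\to\infty}\frac{\nabla P_k}{2kP_k}, \tag{5.1}$$
$$\frac{2\sqrt2\,|X|^3}{|[X,X^*]|}\le\rho(X)\le\sqrt2\,|h|\,|X| . \tag{5.2}$$
*In particular, if $(X,[X,X^*],X^*)$ is an $\mathfrak{sl}_2$-triple, then $\rho(X)=|h|^2$.*

*Proof.* The functions $s\mapsto\frac1{2k}\log\langle e^{s\eta}v_k(X),v_k(X)\rangle$ are convex. They converge pointwise to the smooth function $\log\rho(e^{s\eta/2}X)$. Their derivatives therefore converge, which is (5.1).

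By (3.1)–(3.3),
$$P_k\le\frac{|h|^2}{4k^2}\,\Delta P_k=2|h|^2|X|^2P_{k-1}.$$
This gives the upper bound in (5.2).

For the lower bound, let $|X|=1$. Jensen's inequality for the joint spectral measure of the $\Omega_j$ gives
$$P_k(X)\ge\prod_{j=1}^k\frac{8j^2}{\langle\Omega_jX^{\otimes k},X^{\otimes k}\rangle}=\prod_{j=1}^k\frac{8j^2}{j\langle\Omega X,X\rangle+j(j-1)|[X,X^*]|^2}.$$
Take $2k$-th roots and let $k\to\infty$.

For a triple as in the statement, $|[X,X^*]|^2=|h|^2=2|X|^2$, so both bounds in (5.2) equal $|h|^2$. ∎

**Continuity.** As a supremum of continuous functions, $\rho$ is lower semicontinuous on $\mathcal N$. By (5.2), $\rho\le C|X|$ on $\mathcal N$, so $\rho$ is continuous at $0$.

Let $X\ne0$. Write its flow line as $X(t)=g(t)X$, with $\dot gg^{-1}=-\frac12H(t)$ and $H(t)=\nabla\rho(X(t))$. For nonzero $Y\in\mathcal N$, apply (2.2) to the curve $g(t)Y$:
$$\rho(Y)\le\int_0^T\Big(|g(t)Y|^2+\tfrac12|H(t)|^2\Big)dt+C|g(T)Y| .$$
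Hence $\limsup_{Y\to X}\rho(Y)\le\rho(X)+C|X(T)|$ for every $T$. Lemma 1(b) now gives upper semicontinuity.

**Uniform convergence.** By homogeneity it suffices to work on the unit sphere of $\mathcal N$. Fix a point $X_0$ of this sphere and a small $\varepsilon>0$. By continuity, there are $l$ and a neighbourhood $U$ of $X_0$ on which $P_l\ge((1-\varepsilon)\rho)^{2l}$.

Write $k=ql+j$ with $0\le j<l$. The function $P_l^qP_1^j$ is a sum of squared moduli of homogeneous polynomials of degree $k$, and it is at most $\rho^{2k}$. Summing Proposition 5 over these polynomials gives
$$P_l^qP_1^j\le Ck^NP_k$$
on every orbit. Since $P_1/\rho^2$ has a positive lower bound, $P_k^{1/2k}\ge(1-2\varepsilon)\rho$ on $U$ for all large $k$. Compactness of the sphere completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We first show that, on a spherical orbit, the highest weight determines the degree.

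**Lemma 8.** *Suppose $\mathcal O$ has height at most 3 and $(v_k)_\lambda\not\equiv0$ on $\mathcal O$. Then $(\lambda,h-h_0)=2k$.*

*Proof.* There is a $G$-linear map $L:S^k\mathfrak g\to V_\lambda$ with $L(e^k)\ne0$. The space $\mathfrak n=\mathfrak g(2)\oplus\mathfrak g(3)$ contains $e$ and is stable under the Borel subalgebra. So $L(S^k\mathfrak n)$ is a nonzero Borel submodule of $V_\lambda$, and it contains the highest weight vector.

It follows that $\lambda$ is a highest weight for $\mathfrak g(0)$ in
$$S^{k-j}\mathfrak g(2)\otimes S^j\mathfrak g(3)$$
for some $j$. Thus $(\lambda,h)=2k+j$. In height 2 we have $j=0$, and we are done.

In height 3 we must show that $(\lambda,h_0)=j$. Reading off the roots of levels 2 and 3 in each row of the table gives the following description.

- The algebra $\mathfrak g(0)$ has a simple ideal $\mathfrak{sl}(W)$, where $W=\mathfrak g(3)$ has even dimension $2m$.
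- As an $\mathfrak{sl}(W)$-module, $\mathfrak g(2)$ is the sum of a trivial module and one copy of $\Lambda^2W$ or $\Lambda^2W^*$.
- The element $h_0$ is $\operatorname{diag}(1,-1,\dots,1,-1)\in\mathfrak{sl}(W)$.

Explicitly, $\mathfrak g(2)=\Lambda^2W\oplus\mathbb C^{l+1}$ for $\mathfrak{so}_n$. For the orbits $4A_1$, it is $\Lambda^2W^*\oplus\mathbb C$ in $E_7$ and $\Lambda^2W^*$ in $E_8$. In the remaining rows $m=1$ and $\mathfrak{sl}(W)$ acts trivially on $\mathfrak g(2)$.

By the classical decomposition of the symmetric algebra of $\Lambda^2W$, every $\mathfrak{sl}(W)$-constituent of $S^{k-j}\mathfrak g(2)$ is given by a partition $\mu$ with $\mu_{2i-1}=\mu_{2i}$ for $1\le i\le m$. This condition is unchanged by dualising.

By Pieri's rule, the constituents of its tensor product with $S^jW$ are given by partitions $\kappa$ with $j$ more boxes and
$$\kappa_1\ge\mu_1\ge\kappa_2\ge\mu_2\ge\cdots .$$
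This forces $\kappa_{2i}=\mu_{2i}$ for each $i$. Hence $(\lambda,h_0)=\sum_i(\kappa_{2i-1}-\kappa_{2i})=j$. ∎

**Proof of part 1.** Fix $X\in\mathcal O$ and put $H=\nabla\rho(X)$. The numbers $\pi_{k,\lambda}=\|(v_k)_\lambda(X)\|^2/P_k(X)$ form a probability distribution on the dominant weights. Put
$$b_k=\frac1{2k}\sum_\lambda\pi_{k,\lambda}\,\lambda .$$
Lemma 8 gives $(b_k,h-h_0)=1$. We show that $b_k\to H_+/\rho$ along a subsequence.

By convexity of the squared norm, (3.1), (3.3) and (2.1),
$$|b_k|^2\le\frac{\Delta P_k}{4k^2P_k}=|H|^2\,\frac{P_{k-1}}{P_k}.$$
Since $P_k^{1/k}\to\rho^2$, we have $\liminf P_{k-1}/P_k\le\rho^{-2}$. So $\liminf|b_k|^2\le|H|^2/\rho^2$.

The largest eigenvalue of $H$ on $V_\lambda$ is $(\lambda,H_+)$. By (3.1) and (5.1),
$$(b_k,H_+)\ge\frac{\langle Hv_k,v_k\rangle}{2kP_k}=\frac{(\nabla P_k,H)}{2kP_k}\longrightarrow\frac{|H|^2}\rho .$$

Expanding $|b_k-H_+/\rho|^2$ and using these two estimates shows that its lower limit is $0$. Therefore
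$$\rho=\big(h-h_0,\,(T_3)_+\big)\quad\text{everywhere on }\mathcal O.$$
By (H3), there is $Y\in\mathcal O$ with $T_3(Y)=T_1(X)=X+X^*$ and $\rho(Y)=\rho(X)$. Evaluating the last identity at $Y$ proves part 1. ∎

**Proof of part 2.** The closure of a non-spherical orbit contains the regular nilpotent elements of a root subalgebra $\mathfrak s$ of type $A_2$, or of type $C_2$ when $\mathfrak g$ is symplectic. This follows from the closure order; compare [Pa].

- In $\mathfrak{sl}_n$, the partition of $\mathcal O$ dominates $(3,1^{n-3})$.
- In $\mathfrak{so}_n$ with $n\ge7$, it dominates $(3,3,1^{n-6})$.
- In $\mathfrak{sp}_{2n}$, it dominates $(3,3,1^{2n-6})$ or $(4,1^{2n-4})$.
- In the exceptional algebras, $\overline{\mathcal O}$ contains the orbit $A_2$, the orbit $\tilde A_2$ of $F_4$, or the orbit $G_2(a_1)$ [Ca, Chapter 13]. The last of these is regular in the long-root $A_2$.

So $\overline{\mathcal O}$ contains the nilpotent cone of $\mathfrak s$, and $\mathfrak s$ is stable under $*$. Choose a regular nilpotent $X_1\in\mathfrak s$ such that $(X_1,h_1,X_1^*)$ is an $\mathfrak{sl}_2$-triple with $h_1\in\mathfrak t$ dominant for $\mathfrak s$. Then $X_1+X_1^*$ is conjugate to $h_1$, and $\rho(X_1)=|h_1|^2$ by Corollary 7. Normalise root vectors by $[e_\beta,e_\beta^*]=\beta^\vee$.

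In type $A_2$, we have $h_1=2\beta^\vee$, where $\beta$ is the highest root of $\mathfrak s$. Take $X_2=2e_\beta$. By Corollary 7,
$$\rho(X_2)=2|\beta^\vee|^2\neq4|\beta^\vee|^2=\rho(X_1).$$

In type $C_2$, we have $h_1=3\beta_1^\vee+\beta_2^\vee$, where $\beta_1,\beta_2$ are the positive long roots. Take $X_2=3e_{\beta_1}+e_{\beta_2}$. It has square zero in $\mathfrak{sp}_{2n}$, so part 1 gives
$$\rho(X_2)=4|\beta_1^\vee|^2\ne10|\beta_1^\vee|^2=\rho(X_1).$$

In both cases $X_2+X_2^*$ is conjugate to $h_1$. The last assertion of the theorem follows because $\rho$ is continuous on $\overline{\mathcal O}$. ∎

## References

[Bi] R. Bielawski, *Reducible spectral curves and the hyperkähler geometry of adjoint orbits*, arXiv:math/0605309.

[BG] O. Biquard and P. Gauduchon, *La métrique hyperkählérienne des orbites coadjointes de type symétrique d'un groupe de Lie complexe semi-simple*, C. R. Acad. Sci. Paris 323 (1996).

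[Br] R. Brylinski, *Instantons and Kähler geometry of nilpotent orbits*, arXiv:math/9811032.

[Ca] R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.

[De] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).

[Do] S. K. Donaldson, *Nahm's equations and the classification of monopoles*, Comm. Math. Phys. 96 (1984).

[FFJMM] B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, *Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian*, Lett. Math. Phys. 88 (2009).

[KW] M. Keyl and R. F. Werner, *Estimating the spectrum of a density operator*, Phys. Rev. A 64 (2001).

[KS1] P. Kobak and A. Swann, *HyperKähler potentials via finite-dimensional quotients*, arXiv:math/0001027.

[KS2] P. Kobak and A. Swann, *The hyperKähler geometry associated to Wolf spaces*, arXiv:math/0001025.

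[KS3] P. Kobak and A. Swann, *HyperKähler potentials in cohomogeneity two*, arXiv:math/0001024.

[KS4] P. Kobak and A. Swann, *Quaternionic geometry of a nilpotent variety*, Math. Ann. 297 (1993).

[Kr] P. B. Kronheimer, *Instantons and the geometry of the nilpotent variety*, J. Differential Geom. 32 (1990).

[Od] Y. Odaka, *Symplectic singularity as hyperKähler cone*, arXiv:2610.35510.

[Pa] D. I. Panyushev, *Complexity and nilpotent orbits*, Manuscripta Math. 83 (1994); *On spherical nilpotent orbits and beyond*, Ann. Inst. Fourier 49 (1999).

[Ra] R. Ranga Rao, *Orbital integrals in reductive groups*, Ann. of Math. 96 (1972).

[Sw] A. Swann, *HyperKähler and quaternionic Kähler geometry*, Math. Ann. 289 (1991).

[Ti] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990).

[Vi] M. Villumsen, *Cohomogeneity-three hyperKähler metrics on nilpotent orbits*, arXiv:math/0406009.

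[XZ] C. Xu and Z. Zhuang, with an appendix by H. Guenancia, *Stable degeneration, non-degenerate forms, and Kaledin's conjecture*, arXiv:2606.02401.
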